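# Exact energy-transfer thresholds and chaos for two rotating dipoles in an electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the planar motion of two identical rotating dipoles with coupling $\chi$ in an electric field of strength $\beta$, after one of them receives an excess kinetic energy $\delta\mathcal K$. Without field, we obtain the energy partition exactly and show that equipartition fails on a dense set of energies below the known threshold $6\chi$. For every nonzero field, we prove that the system is chaotic on an interval of energies and has no second analytic integral. For a strong field turned on during a time $t_1$, we derive a sharp threshold: equipartition holds for $|\sqrt{\delta\mathcal K}\pm\beta t_1|<8\sqrt{\chi/5}$, where the sign is the direction of the kick. Beyond this threshold one dipole, which we identify, remains the more energetic for exponentially long times. A sudden strong field thus moves the critical energy from $6\chi$ to $64\chi/5$.

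## I. Introduction

Whether a local excitation spreads or stays where it was created is a basic question for arrays of polar molecules. A pair of classical rotors coupled by the dipole–dipole interaction is the smallest system in which it can be asked, and an electric field is the natural means of controlling the answer.

De Jonge *et al.* [1] showed that two such rotors exchange energy only at low excitation. González-Férez, Iñarrea, Salas and Schmelcher [2] explained the field-free transition at $\delta\mathcal K=6\chi$ by separating the motion into two pendula (see also [3]). With the field on, they found numerically a chaotic regime for $\beta$ comparable to $\chi$, followed by equipartition and then localization. Their three-dimensional study [4] showed that in strong fields the direction of the kick selects the dipole that stores the energy. Dipole chains were treated in [5–7]. To our knowledge, the results on chaos and energy partition of the pair in a field are all numerical.

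Here we establish three analytical results. The first is the exact field-free partition, which corrects the equipartition argument of [2]. The second is the existence of chaos for **all** $\beta/\chi>0$, with no small parameter. It uses a theorem of Glasmachers and Knieper [8] (see also [9]). The idea that the strong direction at a potential maximum decides about chaos goes back to [10–12]; our contribution is to verify an obstruction of this kind for every field, including the degenerate case $\beta=\chi$. The third result is the strong-field threshold. Its mechanism is the self-trapping known from nonlinear dimers and weakly coupled pendula [13,14], while its value and its dependence on the ramp are new.

Section II presents the model. Section III treats the field-free case, Sec. IV the dynamics in a field, and Sec. V contains the conclusions.

## II. Classical Hamiltonian and equations of motion

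We use the dimensionless planar Hamiltonian of [2],

$$
H=P_1^2+P_2^2-\beta f(t)(\cos\theta_1+\cos\theta_2)+\chi W,\qquad W=\cos\theta_1\cos\theta_2-2\sin\theta_1\sin\theta_2 . \tag{1}
$$

Here $\chi>0$, $f=t/t_1$ for $0\le t<t_1$, and $f=1$ afterwards. The dipoles start in the head–tail configuration,

$$
\theta_1=\theta_2=\pi/2,\qquad P_1=\sigma\sqrt{\delta\mathcal K},\qquad P_2=0 . \tag{2}
$$

For $\sigma=+1$, the case of [2], the kick turns the first dipole away from the field. For $\sigma=-1$ it turns it towards the field. We write $\kappa=\delta\mathcal K/\chi$ and $b=\beta/\chi$, and measure the energy partition by

$$
\Delta=\frac{\langle P_1^2-P_2^2\rangle}{\langle P_1^2+P_2^2\rangle},
$$

with time averages over $[t_1,t_f]$. Equipartition means $\Delta=0$. The complete elliptic integrals of parameter $m$ are $K(m)$ and $E(m)$, and $\rho(m)=\pi K(1-m)/[2K(m)]$. The elliptic identities used below can be found in [15].

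### A. The rotated frame

Let $x=(\theta_1+\theta_2)/2-\pi$ and $y=(\theta_1-\theta_2)/2$. The $(x,y)$ plane is the universal cover of the configuration torus. With energy in units of $\chi$, time in units of $\chi^{-1/2}$ and $f=1$, we have $\dot x=P_1+P_2$, $\dot y=P_1-P_2$ and

$$
H=\tfrac12(\dot x^2+\dot y^2)+V,\qquad V=3\cos^2x-\cos^2y+2b\cos x\cos y-1 .
$$

The equations of motion are

$$
\ddot x=2\sin x\,(3\cos x+b\cos y),\qquad \ddot y=2\sin y\,(b\cos x-\cos y). \tag{3}
$$

They are invariant under time reversal and under $y\to-y$.

### B. The maxima of the energy surface

The maximum of $V$ is $V_{\max}=2+b^2$ for $b\le1$ and $V_{\max}=1+2b$ for $b\ge1$. Indeed, $U=V_{\max}-V$ can be written as

$$
U=\begin{cases}(3+b^2)\sin^2x+(\cos y-b\cos x)^2, & b\le1,\\[2pt] 4\sin^2x+(\cos y-\cos x)^2+2(b-1)(1-\cos x\cos y), & b\ge1.\end{cases}
$$

The maxima lie at $(0,\pm y_0)$, with $y_0=\arccos b$ for $b<1$ and $y_0=0$ for $b\ge1$. There the Hessian of $U$ is $\mathrm{diag}(\lambda^2,\nu^2)$, where $\lambda^2=6+2b\cos y_0$, and $\nu^2=2(1-b^2)$ or $2(b-1)$, respectively. Hence $\lambda>\nu\ge0$ for all $b$.

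Because of this gap, each maximum has a smooth one-dimensional strong unstable manifold. It consists of the orbits that approach the maximum as $O(e^{\mu t})$ for $t\to-\infty$, for any fixed $\mu\in(\nu,\lambda)$. We call its branch leaving towards $x>0$ the *strong separatrix*.

## III. Energy transfer without field

Let $\beta=0$ and $t_f\to\infty$. For $a=2,6$ define

$$
M_a=\max(a,\kappa),\qquad m_a=\frac{\min(a,\kappa)}{M_a},\qquad \Omega_a=\frac{\pi\sqrt{M_a}}{2K_a},\qquad S_a=\kappa-M_a\Big(1-\frac{E_a}{K_a}\Big),
$$

where $K_a,E_a,\rho_a$ are evaluated at $m_a$. Let $Z_a$ be the set of odd integers if $\kappa<a$, and of even integers if $\kappa>a$.

**Result 1.** *For $\kappa=2$ and $\kappa=6$, $\Delta=0$. For all other $\kappa>0$,*

$$
\Delta=\frac{2\Omega_2\Omega_6}{S_2+S_6}\sum_{\substack{l\in Z_2,\ n\in Z_6\\ l\Omega_2=n\Omega_6}}\frac1{\cosh l\rho_2\,\cosh n\rho_6}. \tag{4}
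$$

To prove this, note that (2) and (3) give $\dot x^2=\kappa-6\cos^2x$ and $\dot y^2=\kappa-2\sin^2y$, with $\dot x(0)=\dot y(0)=\sigma\sqrt\kappa$. The velocities $v_6=\sigma\dot x$ and $v_2=\sigma\dot y$ are therefore $\sqrt\kappa\,\mathrm{cn}(\sqrt a\,t|m_a)$ for $\kappa<a$ and $\sqrt\kappa\,\mathrm{dn}(\sqrt\kappa\,t|m_a)$ for $\kappa>a$. In both cases

$$
v_a=\Omega_a\sum_{n\in Z_a}\frac{e^{in\Omega_at}}{\cosh n\rho_a},\qquad \langle v_a^2\rangle=S_a .
$$

Since $\Delta=2\langle v_2v_6\rangle/\langle v_2^2+v_6^2\rangle$, averaging the absolutely convergent product term by term gives (4). For $\kappa=a$, the velocity $v_a$ decays exponentially and $\Delta=0$. ∎

For $\kappa>6$ and irrational $\Omega_2/\Omega_6$, only $l=n=0$ contributes, so that

$$
\Delta=\frac{\pi^2}{2(E_2K_6+E_6K_2)},\qquad \Delta\sim\frac{\pi^2}{E(1/3)\,|\ln(\kappa-6)|}\quad\text{as }\kappa\downarrow6 .
$$

Near $\kappa=6$, Eq. (4) gives $\Delta=O(\Omega_6)\to0$, resonances included. The abrupt transition seen in [2] is thus continuous, with an inverse logarithmic onset.

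For $\kappa<6$, it was argued in [2] that $\langle v_2v_6\rangle$ vanishes because one factor has zero mean. This holds only away from resonances. The ratio $\Omega_2/\Omega_6$ is analytic on $(0,2)$ and $(2,6)$, and it is nonconstant because it tends to zero at $\kappa=2$. Fractions with the required parities are dense, and all terms in (4) are positive. Hence $\Delta>0$ on a countable dense subset of $(0,6)$, and $\Delta=0$ on its complement.

## IV. Energy transfer in an electric field

### A. Chaos for every field strength

Without field, every shell with energy above $V_{\max}$ contains invariant tori on which both $x$ and $y$ rotate. These tori are graphs over the configuration torus, and they carry the non-equipartition regime. Just above $V_{\max}$, any field destroys all of them.

**Result 2.** *Let $f=1$. For every $b>0$ there is $h_0>0$ such that each energy shell $H=V_{\max}+h$ with $0<h<h_0$*

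1. *contains no invariant Lipschitz graph over the configuration torus;*
2. *has positive topological entropy and contains a horseshoe.*

*Consequently, (1) has a real-analytic integral independent of $H$ only if $\beta=0$.*

*Reduction to minimal foliations.* Put $q=(x,y)$. Up to a smooth change of time, the orbits on the shell are the geodesics of the Jacobi metric $2(U+h)|dq|^2$. A geodesic is *minimal* if its lift to the plane minimizes length between any two of its points. The theorem of [8] states that a Riemannian two-torus whose geodesic flow has zero topological entropy is foliated by minimal geodesics, for every rotation number.

An invariant Lipschitz graph $\dot q=X(q)$ also gives a foliation by minimal geodesics. Almost everywhere $(X\cdot\nabla)X=\nabla U=\nabla|X|^2/2$, and $X\ne0$. Hence $X$ has zero curl, and $X=\nabla S$ in the plane. The Jacobi length of any curve is then at least the increment of $S$, with equality along the orbits of $X$.

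It therefore suffices to exclude such foliations for small $h$. The horseshoe follows from positive entropy by Katok's theorem for three-dimensional flows [16]. An analytic integral is constant on a connected shell containing a horseshoe [17]. As this holds on an interval of energies, the integral is dependent on $H$.

*The limit set.* Suppose that minimal foliations exist for a sequence $h_n\downarrow0$. Let $\Gamma_n$ be the set of states on the $n$th shell that are tangent to the leaves, in either direction. Along a subsequence, the closures of $\Gamma_n$ converge in the Hausdorff metric to a compact set $\Gamma\subset\{H=V_{\max}\}$. This set is invariant under the flow and under time reversal, and it projects onto the whole torus. It has two further properties.

(P1) Its orbits minimize $\mathcal A=\int(\frac12|\dot q|^2+U)\,dt$ under compactly supported variations. Indeed,
$$\tfrac12|\dot q|^2+U+h_n\ge\sqrt{2(U+h_n)}\,|\dot q|,$$
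with equality on the $n$th shell. The orbits of $\Gamma_n$ thus minimize $\mathcal A$ for fixed end points and times, and this passes to the limit.

(P2) No two of its orbits cross transversally in configuration space. Such a crossing would persist for nearby orbits of $\Gamma_n$, which are leaves of one foliation.

*$\Gamma$ contains the strong separatrix of each maximum.* Near $(0,y_0)$, fix $\nu<a<\mu<\lambda$ and use the coordinates

$$
u=\dot x+\lambda x,\qquad w=\big(\dot x-\lambda x,\ a(y-y_0),\ \dot y\big).
$$

The linearized flow satisfies $\dot u=\lambda u$ and $w\cdot\dot w\le a|w|^2$. Choose states of $\Gamma$ over points $(x_i,y_0)$ with $x_i\downarrow0$. By time reversal we may take $\dot x\ge0$, so that $u\ge\lambda x_i$. Energy conservation gives $|\dot q|=O(x_i)$. Hence these states satisfy $|w|<Mu$ for a fixed $M$.

Consider the cone $|w|\le Mu$, $0<u\le u_0$. For small $u_0$ we have $\dot u\ge\mu u$ inside it, and $|w|/u$ decreases on its lateral boundary. Our orbits therefore leave through $u=u_0$, after times that tend to infinity. A limit of their exit points belongs to $\Gamma$. Its entire backward orbit stays in the cone and so is $O(e^{\mu t})$. This orbit is the strong separatrix. The same argument applies at $(0,-y_0)$.

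*Contradiction for $b\ge1$.* The line $y=0$ is invariant, so the strong separatrix runs along it from $x=0$ to $x=2\pi$. Put $\xi=\sin(x/2)$. From $\dot x^2=2U(x,0)$ we obtain

$$
\dot\xi^2=2\xi^2(1-\xi^2)(b+3-3\xi^2),\qquad \ddot\xi=2(b+3)\xi-4(b+6)\xi^3+18\xi^5 .
$$

By (3), $U_{yy}(x,0)=2b-2-4b\xi^2$. In the second variation of $\mathcal A$ along $\delta y=\xi(t)$, the field cancels and a perfect square remains:

$$
\int_{-\infty}^{\infty}(\dot\xi^2+U_{yy}\xi^2)\,dt=\int_{-\infty}^{\infty}\xi\,(U_{yy}\xi-\ddot\xi)\,dt=-2\int_{-\infty}^{\infty}\xi^2(2-3\xi^2)^2\,dt<0 .
$$

Since $\xi$ decays exponentially, the sign survives a cutoff at large $|t|$. This contradicts (P1).

*Contradiction for $0<b<1$.* Let $\gamma$ be the strong separatrix of $(0,y_0)$. Expanding (3) along it, with $\dot x=\lambda x+O(x^2)$, gives

$$
y=y_0-\frac{b\sin y_0}{4\lambda^2-\nu^2}\,x^2+O(x^3).
$$

Thus $y<y_0$ and $\dot y<0$ initially. While $0<y<y_0$ we have $\cos y>b\ge b\cos x$, so $\ddot y<0$. Hence $\gamma$ reaches $y=0$ at a finite time $t_*$, with $\dot y(t_*)<0$.

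There it meets its mirror image, which is the strong separatrix of $(0,-y_0)$ and also lies in $\Gamma$. The two velocities are $(\dot x,\pm\dot y)$, so (P2) forces $\dot x(t_*)=0$. By the symmetries of (3), $x$ is then even and $y$ is odd about $t_*$. So $\gamma$ connects $(0,y_0)$ to $(0,-y_0)$ inside the strip $|y|<y_0$, where

$$
U(x,y)-U(0,y)=3\sin^2x+2b\cos y\,(1-\cos x)\ge0 .
$$

Replacing $x(t)$ by $0$ lowers $\mathcal A$ by at least $\frac12\int\dot x^2dt>0$. Since $x(t)$ decays exponentially at both ends, a cutoff again contradicts (P1). ∎

The planar motion is an invariant subsystem of the three-dimensional model of [4]. That model therefore also has positive entropy on these shells, for every nonzero field.

### B. The equipartition threshold in a strong field

We return to the initial conditions (2) and define

$$
\varepsilon=\sqrt{\chi/\beta},\qquad \tau=\sqrt\beta\,t_1,\qquad T=\sqrt\beta\,(t_f-t_1),\qquad R=\frac{\sqrt{\delta\mathcal K}+\sigma\beta t_1}{\sqrt\chi}.
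$$

From now on energy is measured in units of $\beta$ and time in units of $\beta^{-1/2}$. The ramp then lasts a time $\tau$, and the kick is $p=\sigma\varepsilon\sqrt\kappa$. After the ramp,

$$
H=e_1+e_2+\varepsilon^2W,\qquad e_i=P_i^2-\cos\theta_i .
$$

**Result 3.** *Fix $\tau_0>0$, $0<\eta<1$ and an integer $n\ge2$. There are $\varepsilon_0,c,C>0$ such that the following holds for $\varepsilon\le\varepsilon_0$, $0\le\tau\le\tau_0$, $\eta\le\kappa\le1/\eta$ and $\varepsilon^{-2}\le T\le e^{c/\varepsilon}$.*

*(a) Equipartition. If $|R|\le8/\sqrt5-\eta$, then $|\Delta|\le C(\varepsilon^n+|\ln\varepsilon|/T)$.*

*(b) Self-trapping. If $|R|\ge8/\sqrt5+\eta$, then $e_1-e_2$ has the sign of $R$ at every instant from $t_1$ to $t_f$, and $\operatorname{sgn}(R)\,\Delta\ge c\,\varepsilon/|\ln\varepsilon|$.*

The proof has five steps. All estimates are uniform in the stated parameter ranges.

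*1. One dipole during the ramp.* Consider an uncoupled dipole with $\theta(0)=\pi/2$ and $P(0)=p$. We show that its final energy $e(p,\tau)$ satisfies

$$
-1<e(0,\tau)\le0,\qquad \partial_pe(0,\tau)>0\qquad\text{for all }\tau>0 . \tag{5}
$$

In the time $s=\frac23\sqrt{2/\tau}\,t^{3/2}$, the equation of motion is $\theta''+\theta'/(3s)+\sin\theta=0$. Put $k\cos\alpha=\sin(\theta/2)$, $k\sin\alpha=-\theta'/2$ and $r=\sqrt{1-k^2\cos^2\alpha}$. Then

$$
k'=-\frac{k\sin^2\alpha}{3s},\qquad \alpha'=r-\frac{\sin\alpha\cos\alpha}{3s},
$$

and $e=2k^2-1$ at the end of the ramp. For $p=0$ we have $\theta=\pi/2-3s^2/8+O(s^4)$. Thus $k$ decreases from $1/\sqrt2$ and remains positive, which is the first part of (5).

Moreover, $\alpha'>0$ for small $s$. At a first zero of $\alpha'$ we would have $\alpha''=k'\partial_kr+r/s>0$, which is impossible. So $\alpha$ can serve as the independent variable:

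$$
\frac{dk}{d\alpha}=-\frac{k\sin^2\alpha}{3sr-\sin\alpha\cos\alpha},\qquad \frac{ds}{d\alpha}=\frac{3s}{3sr-\sin\alpha\cos\alpha}.
$$

The first right-hand side is nondecreasing in $s$, and the second is nondecreasing in $k$. The linearization of this system therefore has nonnegative off-diagonal entries and preserves the positivity of both components.

Let $\delta$ denote $\partial_p$ at $p=0$ and fixed $s$. The variations of $s$ and $k$ at fixed $\alpha$ are $B=-\delta\alpha/\alpha'$ and $A=\delta k+k'B$. For small $s$ we have $\delta\theta\sim C_0s^{2/3}$ and $\delta\theta'\sim\frac23C_0s^{-1/3}$ with $C_0>0$. These give

$$
k\,\delta k\sim\tfrac18C_0s^{2/3},\qquad B\sim\tfrac89C_0s^{-1/3},\qquad kk'\sim-\tfrac3{64}s,\qquad kA\sim\tfrac1{12}C_0s^{2/3}.
$$

Hence $A,B>0$ for all $s>0$, and $\delta k=A-k'B>0$. This proves (5).

*2. The averaged interaction.* Let $(I,\varphi)$ be action–angle variables of the pendulum $e=P^2-\cos\theta$, and let $m=(1+e)/2$. Its frequency is $\omega=\pi/(\sqrt2K)$, so $\omega_I=d\omega/dI<0$. We evaluate these quantities at the action $I_*$ with energy $e(0,\tau)$. By (5), $m$ lies in a compact subset of $(0,1/2]$, and so $\rho\ge\pi/2$. The motion has the Fourier series

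$$
\sin\theta=\frac{\pi^2}{K^2}\sum_{l=1,3,\dots}\frac{l\sin l\varphi}{\cosh l\rho},\qquad \cos\theta=\frac{2E}K-1+\frac{\pi^2}{K^2}\sum_{l=2,4,\dots}\frac{l\cos l\varphi}{\sinh l\rho}.
$$

Average $W$ over two such motions with phase difference $\psi$, and subtract the value at $\psi=0$. The result is

$$
\begin{aligned}
\mathcal W(\psi)&=\big\langle(\sin\theta_1-\sin\theta_2)^2-\tfrac12(\cos\theta_1-\cos\theta_2)^2\big\rangle\\
&=\frac{\pi^4}{K^4}\Big[\sum_{l=1,3,\dots}\frac{l^2(1-\cos l\psi)}{\cosh^2l\rho}-\frac12\sum_{l=2,4,\dots}\frac{l^2(1-\cos l\psi)}{\sinh^2l\rho}\Big].
\end{aligned}\tag{6}
$$

Put $z=e^{-2\rho}<1/23$. For $l\ge2$ we have $|\sin l\psi|\le l|\sin\psi|$ and $\cosh^2\rho/\sinh^2l\rho\le z^{l-1}/(1-z)^2$. In $\mathcal W'(\psi)/\sin\psi$, the terms with $l\ge2$ therefore amount to at most the fraction

$$
(1-z)^{-2}\Big(8z+\sum_{l\ge3}l^4z^{l-1}\Big)<0.6
$$

of the first term. So $\mathcal W$ has exactly two critical points, both nondegenerate: a minimum at $0$ and a maximum at $\pi$.

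We also need two values at $m=1/2$. Let $\bar c=\langle\cos\theta\rangle=2E/K-1>0$. Here $dK/dm=2E-K$, and $\dot\theta^2=4\cos\theta$. The time weight is thus $d\theta/\sqrt{\cos\theta}$, and an integration by parts gives $\langle\cos^3\theta\rangle=\frac35\bar c$. With the first line of (6), we find

$$
|\omega_I|=\tfrac12\omega^2\bar c,\qquad \omega^2\mathcal W''(0)=\big\langle(3\cos^2\theta-1)\dot\theta^2\big\rangle=\tfrac{16}5\bar c . \tag{7}
$$

*3. The normal form.* Set

$$
I_{1,2}=I_*+\varepsilon(j/2\pm d),\qquad \phi=(\varphi_1+\varphi_2)/2,\qquad \psi=\varphi_1-\varphi_2 .
$$

The pairs $(j,\phi)$ and $(d,\psi)$ are canonical for the Hamiltonian

$$
H/\varepsilon=\text{const}+\omega j+\varepsilon F_0,\qquad F_0=\omega_I(j^2/4+d^2)+W|_{I_1=I_2=I_*}+O(\varepsilon).
$$

We work on a large fixed bounded domain of $(j,d)$ and apply the one-frequency averaging theorem [18]. If $F_0$ is analytic and bounded in a fixed complex neighborhood, as it is here, a canonical map $O(\varepsilon)$-close to the identity brings the Hamiltonian to

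$$
\omega j+\varepsilon F(j,d,\psi)+O(e^{-c_0/\varepsilon}),\qquad F=\langle F_0\rangle_\phi+O(\varepsilon). \tag{8}
$$

These bounds hold in a smaller complex neighborhood, and hence for derivatives.

The map is built from averages and integrals over $\phi$. It therefore commutes with the exchange of the dipoles, $(d,\psi)\to(-d,-\psi)$. Writing $D^2=d^2+\sin^2(\psi/2)$, it follows that the map changes $d$ and $\psi$ only by $O(\varepsilon D)$. It also follows that $F$ is even in $(d,\psi)$, so that

$$
N\equiv F(j,0,0)-F(j,d,\psi)=|\omega_I|d^2-\mathcal W(\psi)+O(\varepsilon D^2). \tag{9}
$$

Without the remainder in (8), $j$ and $N$ are conserved. By step 2, the $(d,\psi)$ motion has the phase portrait of a pendulum, with a saddle at $(0,0)$ and separatrix $N=0$. A level $N<0$ is a single closed curve around $(0,\pi)$. A level $N>0$ consists of two curves winding around the cylinder. For $|N|\ge c_1\varepsilon^2$, with $c_1>0$ fixed, the logarithmic passage near the saddle gives a period $O(\varepsilon^{-1}|\ln\varepsilon|)$.

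With the remainder, $j$ and $N$ drift by exponentially small amounts during times $e^{c/\varepsilon}$, for $c\le c_0/2$. The vector field has Lipschitz constant $O(\varepsilon)$, so errors grow at most by a power of $1/\varepsilon$ in one period. On each period, the true orbit is therefore exponentially close to the truncated orbit with the same starting point.

*4. The sign of $N$.* The state at the end of the ramp is smooth in $(p,\varepsilon^2,\tau)$, including at $\tau=0$, as one sees by using $t/\tau$ as time. For $p=0$ the two dipoles move identically, while for $\tau=0$ we have $e_1-e_2=p^2$. Hence, at the end of the ramp,

$$
e_1-e_2=p\,(p+\tau g),\qquad \psi=p\,\Psi,
$$

with smooth functions $g$ and $\Psi$ of $(p,\varepsilon^2,\tau)$.

For an uncoupled dipole, to first order in $\tau$, the final state is $P=p-\tau/2$ and $\theta=\pi/2+2p\tau$. This gives $g(0,0,0)=1$. Together with (5), it shows that $g$ has a positive lower bound for small $\varepsilon$. At the turning point $\theta=\pi/2$ we have $\dot\theta=0$ and $\dot P=-1$, so $\Psi(0,0,0)=\partial_P\varphi=-\omega$.

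Let $\widetilde R=\sqrt\kappa+\sigma g\tau/\varepsilon$. Then $j$ is bounded, and in both the old and the new variables

$$
d=\frac{\varepsilon\sqrt\kappa}{2\omega}\,\widetilde R\,[1+O(\varepsilon)]+O(\varepsilon^2).
$$

Inserting this in (9) gives

$$
\frac N{\varepsilon^2\kappa}=\frac{|\omega_I|}{4\omega^2}\widetilde R^2-\frac12\mathcal W''(0)\Psi^2+O\big(\varepsilon(1+\widetilde R^2)\big).
$$

Choose a large constant $L$. If $\tau\ge L\varepsilon$, both $R$ and $\widetilde R$ are large with sign $\sigma$, and $N\ge c_1\varepsilon^2$. If $\tau\le L\varepsilon$, then $\widetilde R-R$, $m-\frac12$ and $\Psi+\omega$ are all $O(\varepsilon)$, and (7) yields

$$
N=\frac{\varepsilon^2\kappa\,\bar c}{8}\Big[R^2-\frac{64}5+O(\varepsilon)\Big].
$$

The elliptic integrals have factored out. We conclude that $N\le-c_1\varepsilon^2$ in case (a). In case (b), $N\ge c_1\varepsilon^2$ and $d$ initially has the sign of $R$.

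*5. The kinetic energies.* The form $P\,d\theta-I\,d\varphi$ is exact, and $P\dot\theta=2P^2$. Hence $\langle P_1^2+P_2^2\rangle=I_*\omega+O(\varepsilon)$, and

$$
\langle P_1^2-P_2^2\rangle=\langle Q\rangle+O(1/T),\qquad Q=\tfrac12(I_1\dot\varphi_1-I_2\dot\varphi_2)=\varepsilon\Lambda d+O(\varepsilon^2),
$$

where $\Lambda=d(I\omega)/dI$. To see that $\Lambda>0$, write $I\omega=4G$ with $G=E/K-1+m=m\langle\mathrm{cn}^2\rangle<m$. Then

$$
\frac{dG}{dm}=\frac12-\frac{G^2}{2m(1-m)}>0\qquad\text{for } m\le\tfrac12 .
$$

In case (b), $N>0$ and (9) imply $|d|\ge c_2D>0$. So $d$ keeps its sign. The original $d$ differs from it by $O(\varepsilon D)$ and has the same sign, as does $e_1-e_2$. Furthermore, $\dot\psi=2\varepsilon\omega_Id+O(\varepsilon^2)$, so that

$$
Q=-\frac{\Lambda}{2|\omega_I|}\dot\psi+O(\varepsilon^2).
$$

In each period $\psi$ changes by $-2\pi\operatorname{sgn}R$. The bound on the period then gives $\operatorname{sgn}(R)\Delta\ge c\,\varepsilon/|\ln\varepsilon|$.

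In case (a), split $Q$ in the new variables into its $\phi$-average $\bar Q$ and a zero-mean part $\widetilde Q$. The derivative along the truncated flow is $\omega\partial_\phi+\varepsilon\mathcal L$, where the coefficients of $\mathcal L$ do not depend on $\phi$. With $Y=\omega^{-1}\partial_\phi^{-1}\widetilde Q$ we have $\widetilde Q=\dot Y-\varepsilon\mathcal LY$, and $\mathcal LY$ again has zero mean. After $n$ repetitions, $\langle\widetilde Q\rangle=O(\varepsilon^n+1/T)$.

Finally, $\bar Q=O(\varepsilon)$ is odd under the exchange, which maps the closed curve $N<0$ to itself and commutes with the flow. Its integral over each full period thus vanishes, up to an exponentially small error. The last incomplete period contributes $O(|\ln\varepsilon|)$ to the time integral. This proves (a). ∎

## V. Conclusions

We have obtained the exact field-free energy partition of two rotating dipoles, and proved that the system is chaotic at every nonzero field rather than only when the two interactions are comparable. In strong fields, a single parameter $R$ decides the outcome of the kick. The first dipole keeps more energy for $R>8/\sqrt5$, the second one for $R<-8/\sqrt5$, and the energy is shared equally in between.

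For a sudden field, the critical energy is $64\chi/5$, more than twice its field-free value. A ramp with $\beta t_1>8\sqrt{\chi/5}$ removes the equipartition regime for a kick away from the field. For a kick towards the field and $\beta t_1>\sqrt{\delta\mathcal K}+8\sqrt{\chi/5}$, the excess is held by the dipole that was not kicked. This dependence on the direction agrees with the simulations of [2,4]. The comparison is only qualitative, since those simulations fix $t_1$, so that $\tau$ grows with the field.

The constants $h_0$ and $\varepsilon_0$ are not explicit. Result 2 concerns energy shells and does not assert that the particular orbit (2) is chaotic. In Result 3 the trapped imbalance is long-lived but small, with $\Delta=O(\varepsilon)$. The partition along the orbit (2) at intermediate fields, and for kicks out of the plane, remains open.
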